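\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\hd}{\hat\delta}
\newcommand{\one}{\mathbf{1}}

\title[Clique decompositions of multipartite graphs]{A short proof of the clique decomposition theorem for dense multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barber, K\"uhn, Lo, Osthus and Taylor proved that, for divisible balanced $r$-partite graphs, the minimum degree thresholds for exact and approximate $K_r$-decompositions coincide. We give a short, self-contained proof for all $r\ge3$. It uses no iterative absorption, balancing graphs, regularity lemma, nibble or Hajnal--Szemer\'edi theorem. The main new ingredient is an absorber for all divisible subgraphs of a given graph of small linear maximum degree, obtained from integer flows in expanders.
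\end{abstract}

\maketitle

\section{Introduction}

Fix $r\ge3$. Let $G$ be an $r$-partite graph on $V=V_1\cup\dots\cup V_r$, where every class $V_i$ has size $n$. A \emph{clique} is a copy of $K_r$, and a \emph{packing} is a set of edge-disjoint cliques. The edges that a packing does not cover form its \emph{leftover}. The graph $G$ is \emph{decomposable} if it has a packing with empty leftover. For this, $G$ must be \emph{divisible}: each vertex has equally many neighbours in all classes other than its own.

Let $\hd(G)$ be the minimum of $|N(v)\cap V_j|$ over all $j$ and $v\notin V_j$. Let $\hd^\eta(n)$ be the infimum of all $\delta$ such that every divisible $G$ with $\hd(G)\ge\delta n$ has a packing whose leftover has at most $\eta n^2$ edges, and put $\hd^\eta=\limsup_{n\to\infty}\hd^\eta(n)$.

\begin{theorem}[Barber, K\"uhn, Lo, Osthus and Taylor {\cite[Theorem 1.1]{BKLOT}}]\label{main}
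For every $r\ge3$ and $\eps>0$ there are $\eta>0$ and $n_0$ such that, for $n\ge n_0$, every divisible graph $G$ on $V$ with $\hd(G)\ge(\hd^\eta+\eps)n$ is decomposable.
\end{theorem}

\subsection*{Previous work}
Together with a theorem of Haxell and R\"odl \cite{HR}, Theorem~\ref{main} turns bounds for fractional decompositions, such as \cite{BD,HC,MontFrac,YF}, into completion theorems for Latin squares and mutually orthogonal Latin squares. The current record for $r=3$, due to Allsop, Bowtell, Lesgourgues and Petrova \cite{ABLP}, is obtained this way: $\hd(G)\ge0.769n$ suffices.

To our knowledge, the only proof of Theorem~\ref{main} is the original one. It works through a logarithmically long sequence of vertex partitions, with a quasirandom subgraph reserved for each. At every stage it repairs divisibility and corrects imbalances by means of edge-balancing and degree-balancing graphs. It also uses Szemer\'edi's regularity lemma and the multipartite Hajnal--Szemer\'edi theorem \cite{KM,LM}.

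Simpler absorption schemes have since been found in the non-partite setting \cite{Minimalist,DP,Keevash}. There the divisibility conditions are congruences, whereas here they are equations over $\Z$. For triangles, partite absorbers have been built and applied to complete or nearly complete tripartite graphs by Kwan, Sah, Sawhney and Simkin \cite{KSSS} and by Lesgourgues and Postle \cite{LP}. Chen, Folz and Shan \cite{CFS} use a related triangle absorber for edge colouring.

\subsection*{What is new}
We give a new proof of Theorem~\ref{main}, at full strength, without any of the machinery of the original proof listed above. The definition of $\hd^\eta$ is applied once, to a graph that is automatically divisible. This is made possible by the following theorem, which we believe is new. Throughout, $\delta_0=r/(r+1)$ and $\Delta$ denotes maximum degree.

\begin{theorem}\label{omni}
For every $r\ge3$ and $\eps>0$ there are $\gamma>0$ and $n_0$ such that the following holds for $n\ge n_0$. Let $\hd(G)\ge(\delta_0+\eps)n$, and let $X\subseteq G$ satisfy $\Delta(X)\le\gamma n$. Then there is $A\subseteq G-X$ with $\Delta(A)\le\eps n$ such that $A\cup L$ is decomposable for every divisible $L\subseteq X$.
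\end{theorem}

The key is Lemma~\ref{matrix}. It shows that every bounded $m\times m$ integer matrix with zero row and column sums is a bounded integer combination of a fixed set of only $O(m^2)$ alternating $4$-cycles. This reduces Theorem~\ref{omni} to absorbing graphs of bounded size, which we do with an explicit gadget. A local improvement argument (Section~\ref{s:degree}) replaces the regularity lemma.

We quote only textbook results: Chernoff's bound, Jensen's inequality, Farkas' lemma, the max-flow min-cut and integrality theorems, and the existence of bounded-degree expanders.

\subsection*{Ideas taken from earlier work}
The overall scheme (reserve a sparse graph, absorb all its divisible subgraphs, and simulate edges by gadgets) is that of Delcourt and Postle \cite{DP}. Building an absorber from integer solutions follows Keevash \cite{Keevash}, and sparse expanding templates for absorbers go back to Montgomery \cite{MontTrees}. Switchers come from \cite{GKLMO}, and Lemma~\ref{greedy} is a variant of the embedding lemma in \cite{BKLO}. Lemma~\ref{rows} combines a duality argument as in \cite{KM,LM} with sampling and blow-ups as in \cite{Lang}. The example in Lemma~\ref{lower} and the positive token in Section~\ref{s:omni} are from \cite{BKLOT}. Everything we need from these sources is proved below.

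\section{Notation and gadgets}

The vertices of every graph are divided into independent classes numbered $1,\dots,r$, and all placements of vertices respect classes. Constants in $O(\cdot)$ depend only on $r$. We write $a\ll b$ to mean that $a>0$ is sufficiently small in terms of $b$ and $r$.

A \emph{pair} consists of two vertices in different classes, and a \emph{weighting} is an integer combination of pairs. A graph is identified with the sum of its edges, so $H+H'$ is the union when $H$ and $H'$ are edge-disjoint. A weighting $f$ is \emph{divisible} if, for each vertex $v$, the total weight from $v$ to another class is the same for all these classes. We call this common value the \emph{level} $\lambda_f(v)$. A divisible weighting is \emph{null} if all its levels are zero. Divisible weightings form a group containing all cliques. The sum of the levels in class $i$ is the total weight between classes $i$ and $j$, for any $j\ne i$. Hence it is the same for all classes.

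\begin{lemma}[cf.\ Erd\H{o}s \cite{Erdos}]\label{box}
Suppose that a property of independent random variables $Z_1,\dots,Z_s$ holds with probability $p$. Take $t$ independent copies of each variable. With probability at least $p^{t^s}$, the property holds for every choice of one copy of each variable.
\end{lemma}

\begin{proof}
Given all the other variables, replacing one variable by $t$ copies raises the conditional probability to the power $t$. By Jensen's inequality, the new probability is at least the $t$th power of the old one. Do this for each of the $s$ variables.
\end{proof}

A \emph{gadget} is a graph with a distinguished independent set of \emph{roots}. Suppose its roots have been placed in $V$, not necessarily injectively. Its \emph{density} in $G$ is the probability that all its edges are mapped to edges of $G$ when its other vertices are placed independently and uniformly in their classes. A gadget is \emph{abundant} if for every $\eps>0$ there is $c>0$ such that the density is at least $c$ for all $n$, all $G$ with $\hd(G)\ge(\delta_0+\eps)n$, and all placements of the roots. In such a graph $G$,
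\begin{equation}\label{common}
\text{any at most $r+1$ vertices outside $V_j$ have at least $\eps n$ common neighbours in $V_j$.}
\end{equation}
So a gadget is abundant if it can be built from its roots by the following operations:
\begin{itemize}
\item[(A1)] adding a new vertex joined to at most $r+1$ existing vertices;
\item[(A2)] attaching an abundant gadget whose roots are existing vertices and whose other vertices are new.
\end{itemize}
For example, the gadget $K_r-xy$, a clique with the edge between its two roots $x,y$ removed, is abundant.

\begin{lemma}\label{greedy}
Let $1/n\ll\alpha\ll\beta,c,1/b$, and let $G$ be any graph on $V$. Consider a list of gadgets, each with at most $b$ vertices, with a nonempty subset of $V$ as its set of roots, and with density at least $c$ in $G$. Suppose each vertex is a root of at most $\alpha n$ of them. Then $G$ contains edge-disjoint copies of these gadgets, with the given roots, whose union has maximum degree at most $\beta n$.
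\end{lemma}

\begin{proof}
There are at most $r\alpha n^2$ gadgets. Embed them one at a time. Call a vertex \emph{full} once it has been used as a non-root at least $\sqrt\alpha\,n$ times, and never use a full vertex as a non-root. At all times, at most $br\sqrt\alpha\,n$ vertices are full, and the used edges have maximum degree at most $3b\sqrt\alpha\,n\le\beta n$. Every edge of a gadget has a non-root end. So the probability that a random placement of the next gadget contains a used edge, has a full non-root, or is not injective is at most $3b^3\sqrt\alpha+b^2r\sqrt\alpha+b^2/n<c$. Hence a suitable copy exists.
\end{proof}

\section{Absorbing one graph}

\begin{lemma}\label{switch}
Let $H,H'$ be edge-disjoint graphs on a set $W$ such that $H-H'$ is null. Then there is an abundant gadget $S$ with root set $W$, called a \emph{switcher}, such that $S+H$ and $S+H'$ are decomposable.
\end{lemma}

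\begin{proof}
Between classes $i<j$, direct the edges of $H$ towards class $j$ and those of $H'$ towards class $i$. In-degrees equal out-degrees, so these edges split into cycles alternating between $H$ and $H'$. We use a separate switcher for each cycle. Thus we may assume that $H$ and $H'$ are the two perfect matchings of a cycle of length $2k\ge4$ between classes $1$ and $2$. We use induction on $k$.

Let $k=2$, say $H=xy+x'y'$ and $H'=xy'+x'y$, with $x,x'$ in class $1$. Take a Latin square with symbols $2,\dots,r$, and mark one cell with symbol $2$. Regard each unmarked cell as a new vertex, whose class is its symbol. Read the marked cell as $y$ in its row and as $y'$ in its column. To form $S$, make every row and every column a complete graph, and join $x$ and $x'$ to all new vertices. Adding $x$ to each row and $x'$ to each column decomposes $S+H$. Adding $x'$ to each row and $x$ to each column decomposes $S+H'$.

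To see that $S$ is abundant, choose random vertices $z_j\in V_j$ in the order $z_3,\dots,z_r,z_2$. Ask that they be adjacent to each other and to $x,x'$, and that $z_3,\dots,z_r$ also be adjacent to $y,y'$. Each has at most $r+1$ prescribed earlier neighbours, so by \eqref{common} this has probability at least $\eps^{r-1}$. Now apply Lemma~\ref{box} with $r-1$ copies of each $z_j$.

Let $k\ge3$, and let the cycle be $v_1\dots v_{2k}$ with $v_1v_2\in H$. Join a new vertex $w$, in the class of $v_2$, to $v_1,v_3,v_5$. Each of the paths
\[
v_1v_2v_3,\qquad v_3v_4v_5,\qquad v_5v_6\dots v_{2k}v_1
\]
forms a shorter cycle with $w$. Let $S$ consist of the three edges at $w$ and a switcher for each of these cycles. It is abundant by (A1) and (A2). To decompose $S+H$, give each switcher the $H$-edges of its path and the edge from $w$ to the last vertex of the path. To decompose $S+H'$, give it the $H'$-edges and the edge from $w$ to the first vertex.
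\end{proof}

\begin{lemma}\label{absorb}
For every divisible graph $H$ there is an abundant gadget $A_H$ with root set $V(H)$ such that $A_H$ and $A_H+H$ are decomposable.
\end{lemma}

\begin{proof}
The levels of $H$ have the same sum $h$ in every class. Let $Y$ consist of $h$ disjoint cliques on new vertices. Choose a class-preserving map $\pi\colon V(Y)\to V(H)$ with $|\pi^{-1}(v)|=\lambda_H(v)$ for all $v$. For each $y\in V(Y)$, take a new copy $C_y$ of $K_{r-1}$ in the classes not containing $y$, and let $C=\sum_yC_y$. Let $P$ join every $C_y$ completely to $y$, and let $P'$ join every $C_y$ completely to $\pi(y)$. Then $C+P$ and $C+P'$ are decomposable.

The weighting $P-P'$ is divisible, with level $1$ on $V(Y)$, level $-\lambda_H(v)$ at $v\in V(H)$, and level $0$ on $V(C)$. So $(H+P)-(Y+P')$ is null. Let $S$ be a switcher for $H+P$ and $Y+P'$, and put $A_H=Y+C+P+P'+S$. This is abundant: add the vertices of $Y$ and then those of $C$ by (A1), and attach $S$ by (A2). Finally,
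\[
A_H=(S+Y+P')+(C+P),\qquad A_H+H=(S+H+P)+(C+P')+Y,
\]
and all five summands are decomposable.
\end{proof}

\section{A sparse generating set}\label{s:gen}

There is an absolute constant $D$ such that every finite set $W$ carries a graph of maximum degree at most $D$ in which each $U\subseteq W$ sends at least $\min(|U|,|W\setminus U|)$ edges to $W\setminus U$. (For large $W$ take a random regular graph of suitable even degree \cite{Bollobas}, and for small $W$ a complete graph.) We call such a graph an \emph{expander}. Orient its edge set $E$ arbitrarily. Let $\partial$ be its $W\times E$ incidence matrix, whose column $\partial_a$ has $+1$ at the head of $a$ and $-1$ at its tail. A \emph{circulation} is a vector $c$ with $\partial c=0$. Write $\|\cdot\|$ for the largest absolute value of an entry. For positive integers $q,t$ we have the following.
\begin{itemize}
\item[(F1)] If $b\in\Z^W$ has sum zero and $\|b\|\le q$, then $b=\partial\phi$ for some $\phi\in\Z^E$ with $\|\phi\|\le q$.
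\item[(F2)] An integer circulation $c$ with $\|c\|\le tq$ is a sum of $t$ integer circulations of norm at most $q$.
\end{itemize}
Fact (F1) follows from the integral max-flow min-cut theorem, since $|\sum_{u\in U}b_u|\le q\min(|U|,|W\setminus U|)$ for all $U$. For (F2), the integrality theorem gives an integer circulation $c'$ obtained by rounding each entry of $c/t$ up or down. Then $\|c'\|\le q$ and $\|c-c'\|\le(t-1)q$, and we use induction on $t$.

\begin{lemma}\label{matrix}
Fix an expander on $[m]$. Let $M$ be an $m\times m$ integer matrix with zero row and column sums and $\|M\|\le q$. Then $M=\partial\,\Theta\,\partial^{\mathsf T}$ for some $E\times E$ integer matrix $\Theta$ with $\|\Theta\|\le2q$.
\end{lemma}

\begin{proof}
Applying (F1) to each column gives $M=\partial F$, with $F$ integral and $\|F\|\le q$. The sum $F\one$ of the columns of $F$ has norm at most $mq$. It is a circulation, as $\partial F\one=M\one=0$. By (F2), split it into $m$ integer circulations of norm at most $q$, and subtract one from each column of $F$. The resulting matrix $F'$ satisfies $\partial F'=M$, $F'\one=0$ and $\|F'\|\le2q$. Applying (F1) to each row of $F'$ gives $F'=\Theta\,\partial^{\mathsf T}$.
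\end{proof}

\begin{lemma}\label{generate}
Let $1/n\ll\gamma\ll1$, and let $X$ be a graph on $V$ with $\Delta(X)\le\gamma n$. There is a list $\cG$ of divisible weightings on $V$, with repetitions allowed, such that:
\begin{itemize}
\item[(i)] the absolute values of the weights of each $g\in\cG$ sum to at most $r^2$;
\item[(ii)] each vertex meets the support of only $O(\gamma^{1/3}n)$ members of $\cG$;
\item[(iii)] for every divisible $L\subseteq X$ there is a sublist $\cG_L$ with $L+\sum_{g\in\cG_L}g=0$.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to express every such $L$ as a combination of the list with coefficients $0,\pm1$, since we can then append the negatives of all members. Listing a weighting $q$ times allows it any coefficient of absolute value at most $q$. Identify each class with $[n]$, and put $q=\lceil\gamma n\rceil$ and $m=\lceil\gamma^{1/3}n\rceil$. We reduce $L$ to zero in three steps. The weightings listed in each step depend only on $X$, and they clearly satisfy (i).

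\smallskip\noindent\emph{Step 1: making the weighting null.}
For $x\in[n]$, let $Q_x$ be the clique on the $r$ vertices numbered $x$. Fix an expander on $[n]$. For $2\le i\le r$ and each expander edge $a$, directed from $x$ to $y$, form a clique from $Q_x$ by replacing $x\in V_i$ with $y\in V_i$. Let $Q_{i,a}$ be this clique minus $Q_x$. Its level is $1$ at $y\in V_i$, $-1$ at $x\in V_i$, and $0$ elsewhere. List every $Q_x$ and every $Q_{i,a}$ exactly $q$ times. Each vertex meets $O(q)$ of these weightings.

Let $\ell_i\in\{0,\dots,q\}^n$ be the vector of levels of $L$ on $V_i$. These vectors have equal sums, so (F1) gives $\ell_i-\ell_1=\partial\phi_i$ with $\|\phi_i\|\le q$. Then
\[
f=L-\sum_x\ell_1(x)Q_x-\sum_{i,a}\phi_i(a)Q_{i,a}
\]
is null. Let $X'$ be the multigraph $X+\sum|g|$, where the sum is over the list so far. It does not depend on $L$, it has maximum degree $O(\gamma n)$, and $|f|\le X'$ on every pair.

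\smallskip\noindent\emph{Step 2: moving it to $m$ vertices per class.}
From now on we treat each two classes $i<j$ separately. Write $[x,y]$ for the pair with $x\in V_i$ and $y\in V_j$. The part of $f$ between these classes is $f_{ij}=\sum_e\sigma_e[x_e,y_e]$, where $\sigma_e\in\{0,\pm1\}$ and $e=[x_e,y_e]$ runs over the edges of $X'$ between them.

Let $\bar x\in[m]$ be the residue of $x$ modulo $m$. Each value of $\bar x_e$, and each value of $\bar y_e$, occurs for $O(\gamma n\cdot n/m)=O(\gamma^{2/3}n)$ edges, which is less than $m/2$. So we can greedily give each edge a colour $z_e\in[m]$ such that edges with the same $\bar x_e$, or with the same $\bar y_e$, get different colours. In particular, each colour is used at most $m$ times. For each edge $e=[x,y]$, with colour $z$, list the null weighting
\[
g_e=[x,y]-[\bar y,y]+[\bar y,z]-[\bar x,z]+[\bar x,x]-[x,x].
\]
Each vertex meets $O(m)$ of these. Since $f_{ij}$ is null, the terms depending only on $x$ or only on $y$ cancel in $\sum_e\sigma_eg_e$. Hence
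\[
M:=f_{ij}-\sum_e\sigma_eg_e=\sum_e\sigma_e\bigl([\bar x_e,z_e]-[\bar y_e,z_e]\bigr).
\]
Thus $M$ is an $m\times m$ matrix with zero row and column sums, and $\|M\|\le2$ by the choice of colours.

\smallskip\noindent\emph{Step 3: removing $M$.}
Fix an expander on $[m]$. By Lemma~\ref{matrix}, $M$ is an integer combination of the matrices $\partial_a\partial_{a'}^{\mathsf T}$, for expander edges $a,a'$, with coefficients of absolute value at most $4$. Each of these matrices is a $4$-cycle with alternating signs, so it is null. List each four times. Every vertex meets $O(m)$ of them.
\end{proof}

\section{Proof of Theorem~\ref{omni}}\label{s:omni}

The weightings in $\cG$ may have negative weights, overlap, and use non-edges of $G$, so we represent their pairs by gadgets. A \emph{token of sign $\sigma\in\{1,-1\}$ on the pair $xy$} is a graph $T$ such that $T-\sigma\,xy$ is divisible. Therefore
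\begin{equation}\label{tokens}
\text{a sum of tokens is divisible whenever the sum of their signed pairs is divisible.}
\end{equation}
The edge $xy$ is a positive token. There are also tokens of both signs that are abundant gadgets with roots $x,y$. For the negative sign take $K_r-xy$. For the positive sign take $xy'+x'y+(K_r-x'y')$, where the $K_r$ is on new vertices and $x',y'$ are in the classes of $x,y$ respectively. This is abundant by (A1), and subtracting $xy$ leaves a clique plus a null weighting.

\subsection*{Construction}
Let $1/n\ll\gamma\ll\beta\ll\eps$, and take $\cG$ from Lemma~\ref{generate}. For each $g\in\cG$ and each pair $xy$, create $|g(xy)|$ token gadgets on $xy$ with the sign of $g(xy)$. These \emph{tokens of $g$}, over all $g$, together with the edges of $X$, are the \emph{primary} tokens. For each pair $xy$, put an expander on the set of primary tokens on $xy$. For each edge of this expander, create two more token gadgets on $xy$, one of each sign.

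Each vertex is a root of $O(\gamma^{1/3}n)$ token gadgets. By Lemma~\ref{greedy}, we can embed them edge-disjointly in $G-X$ so that their union $B$ has $\Delta(B)\le\beta n$. A \emph{bundle} is a subgraph of $X+B$ of one of two kinds:
\begin{itemize}
\item the union of the tokens of one $g\in\cG$;
\item the union of a primary token $T$ and the tokens of all expander edges at $T$.
\end{itemize}
A \emph{piece} is a nonempty divisible subgraph of a bundle, without isolated vertices. Every bundle has $O(1)$ edges, and every edge lies in at most two bundles. So each vertex lies in $O(\beta n)$ pieces, and the pieces have $O(1)$ isomorphism types. Also $\hd(G-X-B)\ge(\delta_0+\eps/2)n$. By Lemmas~\ref{absorb} and~\ref{greedy}, we can embed gadgets $A_H$, one for each piece $H$, edge-disjointly in $G-X-B$, so that their union has maximum degree at most $\eps n/2$. Put $A=B+\sum_HA_H$. Then $\Delta(A)\le\eps n$.

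\subsection*{Absorption}
Let $L\subseteq X$ be divisible. It suffices to partition $L+B$ into pieces. Indeed, we then decompose $A_H+H$ for each piece $H$ in the partition, and $A_H$ for every other piece.

For each $g$ not in the sublist $\cG_L$, the tokens of $g$ form a divisible bundle by \eqref{tokens}. Set these bundles aside. Call the edges of $L$ and the tokens of the members of $\cG_L$ \emph{active}. It remains to partition the active tokens and the tokens of the expander edges.

Fix a pair $xy$. For a primary token $T$ on $xy$, let $b_T$ be its sign if $T$ is active, and $0$ otherwise. By Lemma~\ref{generate}(iii), these numbers sum to zero. So (F1) gives $\phi$ with entries $0,\pm1$ and $\partial\phi=-b$. Hand out the two tokens of each expander edge $a$ as follows. If $\phi(a)=1$, give the positive token to the head of $a$ and the negative token to the tail. If $\phi(a)=-1$, do the opposite. If $\phi(a)=0$, give both to the head.

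The signs of the tokens given to $T$ sum to $(\partial\phi)_T=-b_T$. By \eqref{tokens}, these tokens, together with $T$ itself if it is active, form a divisible subgraph of the bundle of $T$. Doing this for every pair and discarding empty graphs completes the partition. \qed

\section{A leftover of small maximum degree}\label{s:degree}

The next lemma will let us cover more edges at a vertex by rearranging a bounded number of cliques.

\begin{lemma}\label{rows}
Let $k=r-1$ and $1/m\ll1/C\ll\beta$. Let $J$ be a $k$-partite graph with classes of size $m$, in which each vertex has at most $m/(k+\frac12)$ non-neighbours in each other class. Suppose $V(J)$ is partitioned into $m$ \emph{rows}, each with one vertex in every class, and at least $\beta m$ of the rows are called \emph{free}. Then there are at most $C$ rows, including a free one, whose union can be partitioned into vertex sets of copies of $K_k$ in $J$.
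\end{lemma}

\begin{proof}
Take an integer $a$ with $1/C\ll1/a\ll\beta$. Choose $s=ka$ rows $Z_1,\dots,Z_s$ independently and uniformly. Their \emph{pattern} is the $k$-partite graph on $[s]\times[k]$ in which $(u,i)$ and $(u',i')$ are adjacent if $u\ne u'$ and the class-$i$ vertex of $Z_u$ is adjacent to the class-$i'$ vertex of $Z_{u'}$. Call a pattern \emph{good} if each vertex has at most $a$ non-neighbours in each other class.

Given $Z_u$, the number of non-neighbours of $(u,i)$ in another class is $1$ plus a binomial variable with $s-1$ trials and mean at most $ka/(k+\frac12)$. By Chernoff's bound and a union bound, the pattern is good with probability at least $1-\beta/2$. So for some fixed good $P$, the event
\begin{equation}\label{event}
\text{$Z_1$ is free and the pattern is $P$}
\end{equation}
has probability at least $2^{-(ks)^2}\beta/2$.

We claim that the copies of $K_k$ in $P$ can be given nonnegative rational weights with total $1$ at every vertex. If not, Farkas' lemma gives real weights on $V(P)$ with negative sum such that every $K_k$ has nonnegative weight. For $0\le h<k$, let $w_{i,h}$ be the $(ha+1)$st smallest weight in class $i$. Then $a\sum_{i,h}w_{i,h}$ is at most the sum of all weights, so it is negative. For each $i$, build a $K_k$ greedily through the classes $i,i+1,\dots,i+k-1$ modulo $k$. In class $i+h$, the earlier choices exclude at most $ha$ vertices, so we can choose a vertex of weight at most $w_{i+h,h}$. Thus $\sum_hw_{i+h,h}\ge0$ for each $i$. Summing over $i$ gives a contradiction.

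Clearing denominators gives a multiset of copies of $K_k$ covering each vertex of $P$ exactly $t$ times, for some $t\ge1$. As there are finitely many patterns, $t$ is bounded in terms of $a$ and $k$, so $st\le C$. Apply Lemma~\ref{box} to \eqref{event}. Two of the $st$ random rows coincide with probability at most $C^2/m$. Hence there are $st$ distinct rows, $t$ for each $u\in[s]$, such that \eqref{event} holds for every choice of one row for each $u$. Replace the $t$ occurrences of $(u,i)$ in the multiset by the class-$i$ vertices of the $t$ rows for $u$. This gives the required partition.
\end{proof}

\begin{lemma}\label{degree}
Let $1/n\ll\eta\ll\beta$. Let $G$ be divisible with $\hd(G)\ge\delta_0n$. If $G$ has a packing whose leftover has at most $\eta n^2$ edges, then it has a packing whose leftover has maximum degree at most $r\beta n$.
\end{lemma}

\begin{proof}
Take $C$ with $\eta\ll1/C\ll\beta$. We modify the packing in steps. The leftover is always divisible; write $\lambda(u)$ for its current level at $u$. Initially $\sum_u\lambda(u)\le\eta n^2$. Suppose that currently $\sum_u\lambda(u)\le\sqrt\eta\,n^2$ and that $\lambda(v)>\beta n$ for some $v$. Let
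\[
U=\{u\ne v:\lambda(u)>\beta n/2\},\qquad\text{so that}\qquad|U|\le2\sqrt\eta\,n/\beta.
\]

Partition $N_G(v)$ into rows as follows. Each clique of the packing at $v$, with $v$ removed, is a row. The remaining neighbours are grouped arbitrarily into $\lambda(v)$ free rows. Discard all rows meeting $U$. There remain $m\ge\delta_0n-|U|$ rows, of which at least $\beta m/2$ are free. Let $J$ be the subgraph of $G$ induced by these rows, minus the edges of all cliques of the packing that meet $U$. A vertex outside $U$ lies in at most $|U|$ such cliques. So in $J$ each vertex has at most
\[
\frac n{r+1}+|U|\le\frac m{r-1/2}
\]
non-neighbours in each other class.

Apply Lemma~\ref{rows}, with $\beta/2$ in place of $\beta$, to obtain $N\le C$ rows partitioned into $N$ copies of $K_{r-1}$. Adding $v$ to these gives $N$ edge-disjoint cliques. Put them into the packing, and delete the at most $Cr^2$ old cliques that share an edge with them. A deleted clique containing $v$ comes from one of the chosen non-free rows. So there are fewer than $N$ of these, and they avoid $U$. Every other deleted clique contains an edge of $J$, so it also avoids $U$.

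Thus $\lambda(v)$ decreases, no level in $U$ increases, and all other levels stay at most $\beta n/2+Cr^2\le\beta n$. The integer $\sum_u\max(0,\lambda(u)-\lfloor\beta n\rfloor)$ therefore decreases, so there are at most $\eta n^2$ steps. Each step increases $\sum_u\lambda(u)$ by at most $Cr^3$, so this sum never exceeds $(1+Cr^3)\eta n^2\le\sqrt\eta\,n^2$. Hence we can continue until all levels are at most $\beta n$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We first check that the hypothesis of Theorem~\ref{main} gives the minimum degree used above.

\begin{lemma}\label{lower}
If $0<\eta\le1/r^2$, then $\hd^\eta\ge\delta_0-\eta$.
\end{lemma}

\begin{proof}
Let $n=(r-1)m$ and $q=\lfloor2m/(r+1)-\eta n\rfloor$, so $0\le q\le m$. Split each class into groups of size $m$, numbered $1,\dots,r-1$. Join two groups in different classes completely if their numbers differ, and by a $q$-regular bipartite graph otherwise. The resulting graph $G$ is divisible, and $\hd(G)=(r-2)m+q\ge(\delta_0-\eta)n-1$. Every clique uses one of the $\binom r2nq$ edges between groups with equal numbers. So every leftover has at least
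\[
\binom r2n\Bigl((r-2)m+q-\binom r2q\Bigr)=\binom r2(r-2)\,n\Bigl(m-\frac{r+1}2\,q\Bigr)>\eta n^2
\]
edges. Now let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Renaming $\eps$, we may assume that $\hd(G)\ge(\hd^\eta+3\eps)n$, where
\[
1/n\ll\eta\ll\beta\ll p\ll\gamma\ll\eps.
\]
By Lemma~\ref{lower}, $\hd(G)\ge(\delta_0+2\eps)n$.

Let $R$ contain each edge of $G$ independently with probability $p$. By \eqref{common} and Chernoff's bound, we can fix $R$ so that $\Delta(R)\le rpn$ and, for each $j$, any at most $r-1$ vertices outside $V_j$ have at least $p^rn$ common $R$-neighbours in $V_j$. In particular,
\begin{equation}\label{reserve}
\text{for every pair $xy$, the gadget $K_r-xy$ has density at least $p^{r(r-2)}$ in $R$.}
\end{equation}
Apply Lemma~\ref{greedy} in $G-R$ to the gadgets $K_r-xy$ with $xy\in R$. This extends $R$ to a decomposable graph $X\subseteq G$ with $\Delta(X)\le\gamma n$. Let $A$ be given by Theorem~\ref{omni} for this $X$. Taking $L$ empty shows that $A$ is decomposable.

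The graph $G'=G-X-A$ is therefore divisible, and $\hd(G')\ge(\hd^\eta+\eps)n\ge\delta_0n$. By the definition of $\hd^\eta$ and Lemma~\ref{degree}, $G'$ has a packing whose leftover $H$ satisfies $\Delta(H)\le r\beta n$. By \eqref{reserve} and Lemma~\ref{greedy}, we can extend the edges of $H$ to edge-disjoint cliques using edges of $R$.

We now have a packing of $G-A$ whose leftover $L$ is contained in $X$. Since $G-A$ is divisible, so is $L$. Hence $A+L$ is decomposable, and so is $G$.
\end{proof}

\end{document}
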